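\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Fab}{F_{\alpha,\beta}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Short proofs for the onset of diffusion\\ in the kicked Harper model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J\"ager, Koropecki and Tal showed that every kicked Harper map other than the
identity has a non-trivial rotation set. Their proof uses prime end theory and
Ushiki's theorem. We give a short proof that needs only the textbook theory of
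saddle points, the maximum principle and Liouville's theorem. We also simplify
the proofs of their two theorems on the diffusive parameter region, namely its
cusp at the origin and the scaling of its boundary for large parameters.
\end{abstract}

\section{Introduction}

Write $s(x)=\sin(2\pi x)$. For $\alpha,\beta\in\R$, the {\em kicked Harper map}
is the torus diffeomorphism with lift
\[
 \Fab=H_\alpha\circ V_\beta,\qquad
 H_\alpha(x,y)=(x+\alpha s(y),y),\qquad V_\beta(x,y)=(x,y+\beta s(x)).
\]
The {\em rotation set} $\rho(F)$ of $F=\Fab$, in the sense of Misiurewicz and
Ziemian \cite{MZ}, consists of all limits of sequences $(F^{n_k}(z_k)-z_k)/n_k$
with $z_k\in\R^2$ and $n_k\to\infty$. Let $\cN$ be the set of {\em diffusive}
parameters $(\alpha,\beta)$, those for which $\rho(\Fab)$ has non-empty
interior, and let $\cE=\R^2\setminus\cN$.

J\"ager, Koropecki and Tal \cite{JKT} proved three theorems that describe the
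transition between $\cE$ and $\cN$. Our main purpose is to give a simple proof
of the first.

\begin{thm}[{\cite[Theorem 1.5]{JKT}}]\label{t.main}
The only parameter with $\rho(\Fab)=\{(0,0)\}$ is $(\alpha,\beta)=(0,0)$.
\end{thm}

\begin{cor}\label{c.diagonal}
The parameter $(\alpha,\alpha)$ belongs to $\cN$ exactly when $\alpha\neq0$.
\end{cor}

The proof in \cite[\S5.1]{JKT} first shows that a trivial rotation set forces
bounded displacements. It then constructs an invariant disk and a finite
invariant measure on a sphere, and uses results of Franks--Le Calvez or
Matsumoto to see that the disk has prime end rotation number zero. A theorem of
Koropecki, Le Calvez and Nassiri yields a saddle connection in the boundary of
the disk, which is forbidden by Ushiki's theorem \cite{U}.

We use none of these results. The key observation is that both coordinates of an
orbit are non-decreasing while it stays in the square $[0,1/2]^2$, and that an
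unstable branch of the origin enters this square. If the branch leaves the
square, reversibility gives a periodic orbit with non-zero rotation vector. If
it does not, all its points converge to the corner $(1/2,1/2)$, and a short
extremal argument shows that this is impossible.

The other two theorems say that $\cN$ has a cusp at the origin and determine how
its boundary scales along the axes.

\begin{thm}[{\cite[Theorem 1.7]{JKT}}]\label{t.cusp}
For $\lambda\in[0,1)$, the numbers
\[
 \inf\{\alpha>0\mid(\alpha,\lambda\alpha)\in\cN\}\quad\text{and}\quad
 \inf\{\alpha>0\mid(\lambda\alpha,\alpha)\in\cN\}
\]
are equal, and they have a positive lower bound as $\lambda$ ranges over any
compact subset of $[0,1)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.8]{JKT}}]\label{t.scaling}
Put $\beta^-(\alpha)=\inf\{\beta>0\mid(\alpha,\beta)\in\cN\}$ and
$\beta^+(\alpha)=\sup\{\beta>0\mid(\alpha,\beta)\in\cE\}$. There is $c>0$ such
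that
\[
 \frac{c}{\sqrt\alpha}\ \le\ \beta^-(\alpha)\ \le\ \beta^+(\alpha)\ \le\
 \frac1{\sqrt{2\alpha}}\qquad\text{for every }\alpha\ge1 .
\]
\end{thm}

As in \cite{JKT}, these two statements rely on Moser's invariant curve theorem.
We also keep the geometric ideas of that paper: comparison with a flow for small
parameters, the strong shear of $H_\alpha$ for large ones, and localisation near
the line $y=1/4$, which goes back to Shinohara \cite{Sh}. In suitable
coordinates, however, Moser's theorem applies directly to the map. This removes
the $C^r$ analysis of Euler's method from Theorem~\ref{t.cusp}, and the passage
to the standard non-twist map from Theorem~\ref{t.scaling}. For the upper bound,
a single arc replaces an inductively constructed sequence of curves.

Section~\ref{s.prelim} states the classical results we use, and
Section~\ref{s.basic} contains some elementary computations.
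Theorem~\ref{t.main} is proved in \S\ref{s.main}, Theorem~\ref{t.cusp} in
\S\ref{s.cusp} and Theorem~\ref{t.scaling} in Section~\ref{s.large}. No
statement from \cite{JKT} is assumed.

\section{Preliminaries}\label{s.prelim}

\subsection{Rotation sets}

If $G$ is a homeomorphism of $\R^2$ at bounded distance from a linear map $A$,
the definition immediately gives
\begin{equation}\label{e.conj}
 \rho(GFG^{-1})=A\rho(F).
\end{equation}
Rotation sets are convex \cite{MZ}. We need this only to produce interior
points, so it plays no role in Theorem~\ref{t.main}.

\subsection{Saddle points}

\begin{prop}\label{p.saddle}
Let $F$ be a biholomorphism of $\C^2$ with $F(\R^2)=\R^2$. Let $p\in\R^2$ be a
fixed point with eigenvalues $\mu>1$ and $1/\mu$, and let $e\in\R^2$ be an
eigenvector for $\mu$.
\begin{itemize}
\item[(a)] There is an injective holomorphic immersion $u$ of $\C$ onto the set
$\{z\in\C^2\mid F^{-n}(z)\to p\text{ as }n\to\infty\}$ such that
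\[
 u(0)=p,\qquad u'(0)=e,\qquad F(u(t))=u(\mu t).
\]
The curve $u(\R)$ is the unstable manifold of $p$ in $\R^2$.
\item[(b)] If $L\subset\R^2$ is a line through $p$ transverse to the stable
direction, then $u(\R)$ lies in the closure of $\bigcup_{n\ge0}F^n(L)$.
\end{itemize}
\end{prop}

Part (a) is the holomorphic unstable manifold theorem with Poincar\'e's
parametrisation \cite[Chapter 6]{MNTU}: one linearises $F$ on the local unstable
manifold and extends by $u(t)=F^n(u(\mu^{-n}t))$.

Part (b) is a weak form of the inclination lemma. To see it, take a
Hartman--Grobman chart \cite[\S6.3]{KH}, in which
$F(\xi,\eta)=(\mu\xi,\eta/\mu)$. A short segment of $L$ has points on both sides
of the local stable manifold $\{\xi=0\}$. For small $\xi_0$ and all $n\ge0$, it
therefore contains a point with $\xi=\mu^{-n}\xi_0$. The $n$-th image of this
point tends to $(\xi_0,0)$. So the closure in (b) contains the local unstable
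manifold, and by forward invariance it contains $u(\R)$.

\subsection{Invariant curves}

Let $\T^1=\R/\Z$ and $\A=\T^1\times\R$. By a {\em circle} we mean a
non-contractible simple closed curve in $\A$. The following is Moser's twist
theorem in the form given in \cite[\S32]{SM}, up to a linear change of scale. It
is used only for Theorems~\ref{t.cusp} and \ref{t.scaling}.

\begin{thm}\label{t.moser}
Let $I$ be a compact interval of positive length and $\cD$ an open neighbourhood
of $\T^1\times I$ in $(\C/\Z)\times\C$. There is $\delta>0$ with the following
property. Let $0<\gamma\le1$, and let $f,g$ be holomorphic on $\cD$ and real at
real points, with $|f|+|g|<\gamma\delta$. If every circle in $\cD\cap\A$ meets
its image under
\[
 (\theta,r)\ \mapsto\ \bigl(\theta+\gamma r+f(\theta,r),\ r+g(\theta,r)\bigr),
\]
then this map has an invariant circle in $\cD\cap\A$.
\end{thm}

The map induced by $\Fab$ on $\A$ always satisfies the intersection hypothesis.
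Indeed, $V_\beta$ and $H_\alpha$ change the form $y\,dx$ by the exact forms
$\beta s(x)\,dx$ and $\alpha ys'(y)\,dy$, so the signed area between a circle
and its image is zero. Moreover, if this map has an invariant circle, then every
orbit is trapped between integer translates of it. Vertical displacements are
then uniformly bounded, and so $(\alpha,\beta)\in\cE$.

\section{Elementary properties of the family}\label{s.basic}

From now on $F=\Fab$. We write $e_1,e_2$ for the standard basis of $\R^2$,
$\pi_1,\pi_2$ for the coordinate functions, and $L_i$ for the line
$\{\pi_i=0\}$.

\subsection{Symmetries}

Conjugating $F$ by the translation by $e_1/2$ changes the sign of $\beta$, and
conjugating by the translation by $e_2/2$ changes that of $\alpha$. For
$D(x,y)=(y,x)$ we have
$D\Fab D=V_\alpha H_\beta=H_\beta^{-1}F_{\beta,\alpha}H_\beta$. Hence
\eqref{e.conj} gives
\begin{equation}\label{e.sym}
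 \rho(\Fab)=\rho(F_{|\alpha|,|\beta|}),\qquad
 \rho(F_{\beta,\alpha})=D\rho(\Fab).
\end{equation}

\subsection{A criterion for rotation}

The next statement is the classical symmetry line argument for reversible maps
(see \cite{D}), applied as in \cite[\S3.2]{JKT}.

\begin{prop}\label{p.cross}
Let $i\in\{1,2\}$ and $n\in\Z$. If $F^n(L_i)$ meets $\{\pi_i\ge1/2\}$, then
$n\ne0$ and $\pm e_i/(2n)\in\rho(F)$.
\end{prop}

\begin{proof}
Clearly $n\ne0$. The curve $F^n(L_i)$ is connected and contains the origin, so
there is $z\in L_i$ with $\pi_i(F^n(z))=1/2$. The involutions
\[
 R_1(x,y)=(-x,\,y+\beta s(x)),\qquad R_2(x,y)=(x-\alpha s(y),\,-y)
\]
satisfy $R_iFR_i=F^{-1}$. Further, $R_i$ fixes $L_i$ pointwise and translates
the line $\{\pi_i=1/2\}$ by $-e_i$. Thus $F^{-n}(z)=R_iF^n(z)=F^n(z)-e_i$, that
is, $F^{2n}(z)=z+e_i$. So $z$ has rotation vector $e_i/(2n)$. As $F$ is odd,
$-z$ has the opposite one.
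\end{proof}

\subsection{Two saddles}\label{s.saddles}

Let $\alpha,\beta>0$, and put $a=2\pi\alpha$ and $b=2\pi\beta$. The points
$p=(0,0)$ and $q=(1/2,1/2)$ are fixed, with
\[
 dF_p=\begin{pmatrix}1+ab&a\\ b&1\end{pmatrix},\qquad
 dF_q=\begin{pmatrix}1+ab&-a\\ -b&1\end{pmatrix}.
\]
Both matrices have determinant $1$ and trace $2+ab$, so they have the same
eigenvalues $\mu>1$ and $1/\mu$. At $p$, the unstable eigenvector $(\mu-1,b)$
has positive entries, and the stable eigenvector $(\mu^{-1}-1,b)$ is transverse
to $L_1$ and $L_2$.

The two shears, and hence $F$, extend to biholomorphisms of $\C^2$. Applying
Proposition~\ref{p.saddle}(a) to $F$ at $p$ and to $F^{-1}$ at $q$, we obtain
holomorphic immersions $u,v\colon\C\to\C^2$ with
\begin{equation}\label{e.uv}
 u(0)=p,\quad F(u(t))=u(\mu t),\qquad v(0)=q,\quad F(v(\tau))=v(\tau/\mu).
\end{equation}
Here $u'(0)=(\mu-1,b)$, and $v(\C)$ is the set of points whose forward orbit
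tends to $q$.

\section{Parameters on and near the diagonal}

\subsection{Non-trivial rotation: Proof of Theorem~\ref{t.main}}\label{s.main}

We first show that there is no saddle connection from $p$ to $q$. This is a
special case of Ushiki's theorem \cite{U}, and the idea of confronting entire
parametrisations with Liouville's theorem comes from that result. Here we prove
it directly, by minimising the product of the two parameters.

\begin{prop}\label{p.countable}
For $u,v$ as in \eqref{e.uv}, the set
$Z=\{(t,\tau)\in\C^2\mid u(t)=v(\tau)\}$ is at most countable.
\end{prop}

\begin{proof}
Otherwise the closed set $Z'\subset Z$ of accumulation points of $Z$ is
non-empty. By \eqref{e.uv}, the map $(t,\tau)\mapsto(\mu t,\tau/\mu)$ sends $Z'$
onto itself, and it preserves $t\tau$. A minimising sequence for $|t\tau|$ on
$Z'$ can therefore be chosen with $1\le|t|\le\mu$. Such a sequence is bounded,
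so the minimum is attained at some $(t_0,\tau_0)\in Z'$. The orbit of
$u(t_0)=v(\tau_0)$ runs from $p$ to $q$, so this point is neither $p$ nor $q$.
Hence $\kappa=t_0\tau_0\neq0$.

Choose a component $v_j$ of $v$ with $v_j'(\tau_0)\ne0$, and define
$h=v_j^{-1}\circ u_j$ on a small disk around $t_0$, with $h(t_0)=\tau_0$. All
points of $Z$ close to $(t_0,\tau_0)$ lie on the graph of $h$. The zeros of
$u-v\circ h$ thus accumulate at $t_0$, so $u=v\circ h$ on the disk. In
particular, the graph of $h$ is contained in $Z'$.

It follows that $|t\,h(t)|$ has a non-zero minimum at $t_0$. The maximum
principle, applied to $1/(t\,h(t))$, gives $h(t)=\kappa/t$. By the identity
theorem,
\[
 u(t)=v(\kappa/t)\qquad\text{for all }t\in\C\setminus\{0\}.
\]
So $u(t)\to q$ as $t\to\infty$, and $u$ is constant by Liouville's theorem. This
contradicts $u'(0)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
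The map $F_{0,0}$ is the identity. If exactly one parameter vanishes, the point
$(1/4,1/4)$ has rotation vector $(\alpha,\beta)\ne(0,0)$. By \eqref{e.sym}, it
remains to treat $\alpha,\beta>0$. We claim that in this case
\begin{equation}\label{e.claim}
 \pm e_i/(2n)\in\rho(F)\qquad\text{for some }i\in\{1,2\}\text{ and }n\ge1 .
\end{equation}

Suppose not. By Proposition~\ref{p.cross}, all iterates of $L_i$ lie in
$\{\pi_i<1/2\}$, for $i=1,2$. Proposition~\ref{p.saddle}(b), applied to both
lines, gives
\[
 u(\R)\ \subset\ \{x\le1/2,\ y\le1/2\}.
\]
Choose $\varepsilon>0$ such that $u(t)$ has positive coordinates for
$0<t<\varepsilon$. For such $t$, the orbit $(x_k,y_k)=F^k(u(t))$ stays in
$u(\R)$ and satisfies
\[
 y_{k+1}=y_k+\beta s(x_k),\qquad x_{k+1}=x_k+\alpha s(y_{k+1}).
\]
Since $s\ge0$ on $[0,1/2]$, induction shows that $(x_k)$ and $(y_k)$ are
non-decreasing sequences in $(0,1/2]$. Their limits are zeros of $s$, so both
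equal $1/2$. Hence $u(t)\in v(\C)$ for every $t\in(0,\varepsilon)$, contrary to
Proposition~\ref{p.countable}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.diagonal}]
If $\alpha\ne0$, then by \eqref{e.claim} and \eqref{e.sym} the convex set
$\rho(F_{\alpha,\alpha})$ contains the four points $\pm e_1/(2n)$ and
$\pm e_2/(2n)$. For $\alpha=0$ it is a single point.
\end{proof}

\subsection{The cusp: Proof of Theorem~\ref{t.cusp}}\label{s.cusp}

The two infima agree by \eqref{e.sym}. By compactness, it suffices to fix
$\lambda_0\in[0,1)$ and show that $(\alpha,\lambda\alpha)\in\cE$ whenever
$\alpha>0$ and $\varepsilon=\alpha+|\lambda-\lambda_0|$ is small enough.
Uniformly on compact subsets of $\C^2$,
\begin{equation}\label{e.step}
 F_{\alpha,\lambda\alpha}=\mathrm{id}+\alpha W+O(\alpha\varepsilon),\qquad
 W(x,y)=(s(y),\lambda_0s(x)).
\end{equation}

The vector field $W$ has the first integral $E=\cos2\pi y-\lambda_0\cos2\pi x$.
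In the strip $0<y<1/2$, each level with $|E|<1-\lambda_0$ is a graph over the
$x$-axis. Along it, the flow passes from abscissa $0$ to abscissa $x$ in time
\[
 T(x,E)=\int_0^x\frac{d\xi}{\sqrt{1-(E+\lambda_0\cos2\pi\xi)^2}} .
\]
The period $P(E)=T(1,E)$ is even, as the substitution $\xi\mapsto\xi+1/2$ shows.
Also $P''>0$, because $w\mapsto(1-w^2)^{-1/2}$ has positive second derivative.
So $P'(E)>0$ for $E>0$. Consequently
\[
 \theta=T(x,E)/P(E)\bmod 1,\qquad r=1/P(E)
\]
are real analytic coordinates on the annulus
$\{0<y<1/2,\ 0<E<1-\lambda_0\}\subset\A$, in which $W=r\,\partial_\theta$.

Fix a non-degenerate compact interval $I$ in the range of $r$. The coordinate
change extends biholomorphically to a complex neighbourhood of $\T^1\times I$.
On a relatively compact smaller neighbourhood $\cD$, Taylor's formula and
\eqref{e.step} show that $F_{\alpha,\lambda\alpha}$ takes the form
\[
 (\theta,r)\ \mapsto\ (\theta+\alpha r,\ r)+O(\alpha\varepsilon).
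\]
For small $\varepsilon$, Theorem~\ref{t.moser} with $\gamma=\alpha$ gives an
invariant circle. Hence $(\alpha,\lambda\alpha)\in\cE$. \qed

\section{Scaling along the axes: Proof of Theorem~\ref{t.scaling}}\label{s.large}

The middle inequality follows from the definitions. The other two are the
content of the following propositions.

\begin{prop}
If $\alpha\ge1$, $\beta>0$ and $(\alpha,\beta)\in\cE$, then
$\beta\le1/\sqrt{2\alpha}$.
\end{prop}

\begin{proof}
The points $(0,y)$ with $\alpha s(y)=\pm1$ have rotation vectors $\pm e_1$.
Since $\rho(F)$ is convex and has empty interior, Proposition~\ref{p.cross}
shows that the invariant set $X=\bigcup_{n\in\Z}F^n(L_2)$ lies below $y=1/2$.
Let $M=\sup\pi_2(X)$. As $F(1/4,0)$ has height $\beta$, we have
$\beta\le M\le1/2$.

Fix $0<d<\beta$. The curves $F^n(L_2)$ contain the origin and reach heights
arbitrarily close to $M$. One of them therefore contains an arc $J$ such that
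$\pi_2(J)$ is an interval of length $d$ in $(M-\beta,M]$. For $(x,y)\in J$, the
image and the preimage under $F$ have heights
\[
 y+\beta s(x)\qquad\text{and}\qquad y-\beta s(x-\alpha s(y)),
\]
and both are at most $M<y+\beta$. Thus on $J$ the function $x$ avoids $1/4+\Z$,
and the function $x-\alpha s(y)$ avoids $-1/4+\Z$. Each has oscillation less
than $1$ on $J$, so their difference $\alpha s(y)$ has oscillation less than
$2$.

On the other hand, if $m$ is the midpoint of $\pi_2(J)$, then
\begin{align*}
 \max_\pm|s(m\pm d/2)-s(m)|
 &=|\sin2\pi m|\,(1-\cos\pi d)+|\cos2\pi m|\,\sin\pi d\\
 &\ge 1-\cos\pi d\ =\ 2\sin^2(\pi d/2)\ \ge\ 4d^2,
\end{align*}
where both inequalities use $d\le1/2$. So $4\alpha d^2<2$, and we let
$d\to\beta$.
\end{proof}

\begin{prop}
There is $c>0$ such that $(\alpha,\beta)\in\cE$ whenever $\alpha\ge1$ and
$0\le\beta\le c/\sqrt\alpha$.
\end{prop}

\begin{proof}
Let $N=\lfloor\alpha\rfloor-1$, so that $N\ge0$ and $1\le\alpha-N<2$. On the
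annulus $|y|<1/4$ we use the coordinates $x$ and $r=\alpha s(y)-N$. The range of
$r$ contains $(-1,1)$. Since $x$ is taken modulo $1$, the addition formula for
the sine turns $F$ into
\begin{equation}\label{e.twist}
 (x,r)\ \mapsto\ (x+r+g,\ r+g),
\end{equation}
where
\[
 g=(N+r)(\cos w-1)+\sqrt{\alpha^2-(N+r)^2}\,\sin w,\qquad w=2\pi\beta s(x).
\]
On the complex domain $\cD=\{|\operatorname{Im}x|<1,\ |r|<1/2\}$ we have
$|N+r|<\alpha$, so $g$ is holomorphic there. Also
$|\alpha^2-(N+r)^2|\le3\cdot2\alpha$. For $\beta\sqrt\alpha\le c\le1$ it follows
that
\[
 |g|\ \le\ K(\alpha\beta^2+\beta\sqrt\alpha)\ \le\ 2Kc\qquad\text{on }\cD,
\]
with an absolute constant $K$.

Let $\delta$ be given by Theorem~\ref{t.moser} for $\cD$ and $I=[-1/4,1/4]$, and
choose $c\in(0,1]$ with $4Kc<\min\{1,\delta\}$. Then $|r+g|<1$ on $\cD$ for all
$\beta\in[0,c/\sqrt\alpha]$. By continuity in $\beta$, the image of a real point
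of $\cD$ cannot reach $|y|=1/4$, so \eqref{e.twist} does represent $F$ on
$\cD\cap\A$. Theorem~\ref{t.moser} with $\gamma=1$ and $f=g$ now gives an
invariant circle.
\end{proof}

\section{Final remarks}

The proof of Theorem~\ref{t.main} is short because it uses the reversibility of
$F$ and the sign of $s$ on $[0,1/2]$. It does not apply to arbitrary Hamiltonian
torus maps. In particular, we have not reproved the two results of \cite{JKT} in
that generality, which are the continuity of the rotation set (Theorem 4.1
there) and the dichotomy for irrotational diffeomorphisms (Theorem 5.1 there).

Like the original argument, ours gives no lower bound on the size of
$\rho(F_{\alpha,\alpha})$ as $\alpha\to0$. By Proposition~\ref{p.cross}, such a
bound would follow from an estimate for the number of iterates that the line
$y=0$ needs to reach height $1/2$.

\end{document}
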